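\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\renewcommand{\L}{\mathcal L}
\renewcommand{\H}{\mathcal H}
\renewcommand{\d}{\partial}
\newcommand{\GM}{\overline{\Gamma}_M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\subjclass[2020]{35L05, 35A18, 93B07}
\title[A short proof of sidewise observability]{A Short Proof of Boundary Sidewise Observability for the Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider waves in a bounded domain, started from rest by a Dirichlet source on a concave part of the boundary. Dehman and Zuazua proved that the $H^1$ norm of the source is bounded by the $L^2$ norm of the normal derivative on a disjoint part of the boundary, under a geometric condition on the rays and any one of three structural conditions on the source.

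We give a short proof of this theorem in all three cases. Microlocal propagation is used only away from the source, where the boundary condition is homogeneous. The source itself is then recovered from the classical energy and Rellich identities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General setting}
Let $\Omega\subset\R^n$ be a bounded domain with $C^\infty$ boundary, and let $A=(a_{ij}(x))$ be a smooth, real, symmetric, positive definite matrix defined near $\overline\Omega$. Write
\[
\L=\R\times\Omega,\qquad \d\L=\R\times\d\Omega,\qquad \overline\L=\R\times\overline\Omega .
\]
Lengths, scalar products $\langle\cdot,\cdot\rangle$, gradients $\nabla$ and Hessians $\nabla^2$ refer to the metric $A^{-1}$, while $\dv$ is the Euclidean divergence. The wave operator is then
\[
P_A=\d_t^2-\sum_{i,j}\d_{x_j}(a_{ij}\d_{x_i})=\d_t^2-\dv\nabla .
\]
We denote by $\d_n$ the inner unit normal derivative and by $\nabla'$ the gradient along $\d\Omega$.

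Given $g\in H^1(\d\L)$ vanishing for $t\le0$, the system
\begin{equation}\label{wave}
P_Au=0\ \text{ in }\L,\qquad u=g\ \text{ on }\d\L,\qquad u=0\ \text{ for }t\le0
\end{equation}
has a unique solution in $C^0(\R;H^1(\Omega))\cap C^1(\R;L^2(\Omega))$. For every $a>0$ it satisfies
\begin{equation}\label{wp}
\sup_{t\le a}\big(\|u(t)\|_{H^1(\Omega)}+\|\d_tu(t)\|_{L^2(\Omega)}\big)
+\|\d_nu\|_{L^2((0,a)\times\d\Omega)}\le C_a\|g\|_{H^1(\d\L)} ;
\end{equation}
see \cite{LLT}.

\subsection{Geometry of the domain}\label{geometry}
Let $O$ and $O'$ be nonempty open subsets of $\d\Omega$ with disjoint closures, and fix $M>0$. Put
\[
\Gamma_M=(0,M)\times O,\qquad \GM=[0,M]\times\overline O,\qquad \Gamma'_a=(0,a)\times O' .
\]
A \emph{source} is a function $g\in H^1(\d\L)$ supported in $\GM$. Let $d$ be the distance to $\d\Omega$. Near $\d\Omega$ it is smooth, and $N=\nabla d$ extends the inner unit normal.

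\smallskip
\noindent\textbf{Assumption A1.} \emph{The set $\overline O$ has an open neighborhood $\mathcal O$ in $\d\Omega$ which is strictly concave: $\nabla^2d(v,v)>0$ for every vector $v\neq0$ tangent to $\d\Omega$ at a point of $\mathcal O$.}
\smallskip

Equivalently, geodesics tangent to $\mathcal O$ bend strictly into $\Omega$. Since $|\nabla d|=1$, we have $\nabla^2d(N,\cdot)=0$. So A1 and continuity give a neighborhood $W$ of $\overline O$ in $\overline\Omega$ such that
\begin{equation}\label{convex}
d\in C^\infty(W)\qquad\text{and}\qquad\nabla^2d\ge0\ \text{ in }W .
\end{equation}

\subsection{Motivation and earlier work}
The sidewise observability problem is to estimate a source from the values of $\d_nu$ on $O'$. In one space dimension it was studied in \cite{SZ,Z}. In higher dimensions the estimate fails for unrestricted sources, because their waves can stay concentrated near $O$. Dehman and Zuazua \cite{DZ} showed this, and proved the estimate for three classes of sources under a variant of the geometric control condition of Bardos, Lebeau and Rauch \cite{BLR}. Related results are \cite{BDEM}, on observing an annulus from its outer boundary under various conditions on the inner one, and \cite{DEZ}, on observing initial data with prescribed support.

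The proof in \cite{DZ}, the only one we know of, analyzes the solution microlocally at the source. It first extends the geometric condition to rays passing near $O$. It then relates three defect measures through a pseudo-differential multiplier identity with fourteen remainder terms, and treats the hyperbolic, elliptic and glancing regions separately.

Our proof needs none of these steps. It rests on two observations about a sequence of sources that tend weakly to zero and whose measurements tend strongly to zero.
\begin{itemize}
\item Any ray that carries energy must have left the source at some time, since the solutions start from rest. Following it from that time shows that no energy remains outside $\GM$.
\item The ordinary Rellich identity, in which concavity gives the interior term a sign, then yields $\|\d_tg\|^2\le\|\nabla'g\|^2+o(1)$. This disposes of the first two classes of sources. For the third, one adds the energy identity.
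\end{itemize}

The argument by contradiction with defect measures comes from \cite{Lebeau} and is also the scheme of \cite{DZ}. The multiplier identities are classical \cite{Lions}. The normal multiplier and the sign given by concavity appear in microlocal form in \cite[Sections 4.2 and 5.3]{DZ}. The point here is that they need not be microlocalized.

Apart from \eqref{wp} and textbook facts, we quote two theorems. The first concerns propagation for the \emph{homogeneous} Dirichlet problem and is also used in \cite{DZ}. The second is Tataru's uniqueness theorem, which is not used there. Remark \ref{rem-uc} explains why we use it for the general statement, and replaces it by a few elementary lines when the class of sources is invariant under time translations.

\subsection{Structure of the paper}
Section \ref{sec2} states the theorem and Section \ref{sec3} the results we quote. Section \ref{sec4} contains a lemma on the sources and the multiplier identities. The theorem is proved in Section \ref{sec5}.

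\section{Statement of the result}\label{sec2}

We call \emph{rays} the generalized bicharacteristics of $P_A$, parametrized by $t$. Section \ref{rays} recalls this notion, together with the hyperbolic set $\H$ and the strictly gliding points.

\smallskip
\noindent\textbf{Assumption A2 (sidewise geometric control).} \emph{There is $T_0>0$ with the following property. For every ray $\gamma$ with $\gamma(0)$ over $\mathcal O$, there is $t_*\in(0,T_0)$ such that $\gamma(t_*)$ is a strictly gliding point over $O'$, and $\gamma(t)$ is not over $\overline O$ for $0<t<t_*$.}
\smallskip

From now on, $\|\cdot\|$ without a subscript is the norm of $L^2(\d\L)$.

\smallskip
\noindent\textbf{Assumption A3.} The sources satisfy one of the following conditions. The operators, sets and constants in it are fixed independently of $g$.
\begin{itemize}
\item[\textbf{A3.a}] $Bg=0$, where $B$ is a polyhomogeneous pseudo-differential operator on $\d\L$ of order $\alpha>0$ whose characteristic set lies in $\H$.
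\item[\textbf{A3.b}] $c(t)g(t,\cdot)=0$, where $c(t)$ is a smooth family of elliptic polyhomogeneous pseudo-differential operators on $\d\Omega$ of order $\alpha>0$.
\item[\textbf{A3.c}] $\|\d_nu+\epsilon\,\d_tu\|_{H^\alpha(\mathcal U)}\le C_\alpha\|g\|_{H^1(\d\L)}$, where $\alpha>0$, $\epsilon\in\{1,-1\}$, and $\mathcal U$ is an open neighborhood of $\GM$ in $\d\L$.
\item[\textbf{A3.d}] $\|\nabla'g\|^2\le\kappa\|\d_tg\|^2+K\|g\|^2$, where $0\le\kappa<1$ and $K\ge0$.
\end{itemize}

The first three conditions are those of \cite{DZ}. We allow both signs in A3.c so that the orientation of the normal plays no role. Condition A3.d is added here; it contains A3.a and A3.b by Lemma \ref{cone}.

\begin{theorem}\label{main}
Assume A1 and A2, and fix one of the conditions in A3. For every $T>T_0$ there is $C>0$ such that, for every source $g$ satisfying that condition, the solution of \eqref{wave} obeys
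\begin{equation}\label{obs}
\|g\|_{H^1(\d\L)}\le C\,\|\d_nu\|_{L^2(\Gamma'_{M+T})} .
\end{equation}
\end{theorem}

Since $\|g\|_{H^1(\Gamma_M)}\le\|g\|_{H^1(\d\L)}$, this contains \cite[Theorem 2.3]{DZ}.

\section{Rays, measures and unique continuation}\label{sec3}

\subsection{Generalized bicharacteristics}\label{rays}
A nonzero covector $(t,x;\tau,\xi')\in T^*\d\L$ is \emph{hyperbolic} if $|\xi'|<|\tau|$ and \emph{glancing} if $|\xi'|=|\tau|$. The hyperbolic covectors form the set $\H$. As in \cite{DZ}, a covector is \emph{strictly gliding} if it is hyperbolic, or if it is glancing and $\nabla^2d(v,v)<0$ for the vector $v$ dual to $\xi'$.

Let $\Sigma$ be the compressed characteristic set of $P_A$. It consists of the nonzero covectors with $|\xi|=|\tau|$ over $\L$, together with the hyperbolic and glancing covectors over $\d\L$. Rays are the continuous curves in $\Sigma$ defined by Melrose and Sj\"ostrand \cite{MS}; see also \cite[Section 24.3]{H} and \cite{BDLR}. They follow geodesics in $\Omega$, reflect at hyperbolic points, and may glide along $\d\Omega$. We use the following standard facts.
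\begin{itemize}
\item A ray passes through each point of $\Sigma$, and its projection to $\overline\Omega$ has unit speed.
\item A time translate of a ray is a ray, and two arcs of rays that meet at a point can be concatenated there.
\item An arc defined on an interval extends to a ray defined for all $t\in\R$.
\end{itemize}
We never use uniqueness of rays or their continuous dependence on the initial point.

\subsection{Microlocal defect measures}
Let $V$ be a relatively open subset of $\overline\L$; the space $H^1_{\rm loc}(V)$ is understood up to the boundary. Suppose that $w_k\rightharpoonup0$ in $H^1_{\rm loc}(V)$, that $P_Aw_k=0$, and that $w_k=0$ on $V\cap\d\L$. Then a subsequence has a \emph{microlocal defect measure} $\mu$ \cite{Lebeau,BL}. This is a nonnegative measure whose support we regard as a closed conic subset of $\Sigma|_V$. The construction is local: over an open set $V'\subset V$, the measure depends only on the restrictions of the $w_k$ to $V'$, and it vanishes if and only if the subsequence tends to $0$ in $H^1_{\rm loc}(V')$.

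\begin{theorem}\label{prop}
Let $w_k$ solve $P_Aw_k=0$ in $\L$ and $w_k=0$ on $\d\L$, with Cauchy data tending weakly to $0$ in $H^1_0(\Omega)\times L^2(\Omega)$. Let $\mu$ be a defect measure of $(w_k)$.
\begin{enumerate}
\item[(a)] The support of $\mu$ is a union of rays.
\item[(b)] If $\rho$ is strictly gliding and $\d_nw_k\to0$ in $L^2$ near the base point of $\rho$, then $\rho\notin\supp\mu$.
\end{enumerate}
\end{theorem}

For (a), see \cite{Lebeau,BL} when geodesics have no contact of infinite order with $\d\Omega$, which is the case in which the flow used in \cite{DZ} is defined. Without that restriction, see \cite{Burq}, or combine the transport equation of \cite{BG} with the support theorem of \cite{BDLR}. Part (b) is the lifting lemma of \cite[Theorem 2.2]{BLR} and \cite[Lemme 2.2]{Burq}; see also \cite{BG}.

\subsection{Unique continuation}
Let $\dist$ be the distance defined by the lengths of paths in $\overline\Omega$. The following is Tataru's theorem \cite{T}, in the global form of \cite[Theorem 3.16]{KKL}.

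\begin{theorem}\label{tataru}
Let $u\in H^1((a,b)\times\Omega)$ satisfy $P_Au=0$, with $u=\d_nu=0$ on $(a,b)\times O'$. Then $u=0$ in the set where $\dist(x,O')<\min(t-a,\,b-t)$.
\end{theorem}

\section{Preliminary results}\label{sec4}

\subsection{A lemma on the sources}

\begin{lemma}\label{cone}
Each of A3.a and A3.b implies A3.d, with $\kappa$ and $K$ independent of $g$.
\end{lemma}

\begin{proof}
Under A3.b, the elliptic estimate on $\d\Omega$ gives $\|g(t)\|_{H^1(\d\Omega)}\le C\|g(t)\|_{L^2(\d\Omega)}$, uniformly for $t\in[0,M]$. Squaring and integrating in $t$ gives A3.d with $\kappa=0$.

Under A3.a, let $R=\Lambda B$, where $\Lambda$ has order $1-\alpha$, has a compactly supported kernel, and is elliptic over $\GM$. Then $R$ has order one and $Rg=0$. Let $r$ be its principal symbol, and let $\Xi$ be the compact set of covectors over $\GM$ with $\tau^2+|\xi'|^2=1$. On $\Xi\cap\{r=0\}$ we have $|\xi'|<|\tau|$. By compactness, there are $\kappa\in(0,1)$ and then $\lambda>0$ such that
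\[
\kappa\tau^2-|\xi'|^2+\lambda|r|^2>0\quad\text{on }\Xi .
\]
G\aa rding's inequality gives $\kappa\|\d_tg\|^2-\|\nabla'g\|^2+\lambda\|Rg\|^2\ge-K\|g\|^2$ for all $g\in H^1(\d\L)$ supported in $\GM$. When $Rg=0$, this is A3.d.
\end{proof}

\subsection{Multiplier identities}
We give $\d\Omega$ the smooth positive measure for which $\int_\Omega\dv Y=-\int_{\d\Omega}\langle Y,N\rangle$ for all vector fields $Y$. Set
\[
Q(v,w)=\d_tv\,\d_tw-\langle\nabla v,\nabla w\rangle,\qquad
E(t)=\int_\Omega\big(|\d_tu|^2+|\nabla u|^2\big).
\]
We write the formulas for real $u$. For complex $u$, add those for the real and imaginary parts.

\begin{lemma}\label{identities}
Let $u$ solve \eqref{wave}, and let $\phi,\chi\in C_c^\infty(\overline\L)$ be real, with $\chi$ supported where $d$ is smooth. Then
\begin{equation}\label{energy}
E(t)=-2\int_0^t\!\!\int_{\d\Omega}\d_nu\,\d_tg ,
\end{equation}
\begin{equation}\label{lagr}
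\int_\L\phi\,Q(u,u)=\int_{\d\L}\phi\,g\,\d_nu-\int_\L u\,Q(\phi,u),
\end{equation}
and
\begin{multline}\label{rellich}
\int_{\d\L}\chi\big(|\d_tg|^2-|\nabla'g|^2+|\d_nu|^2\big)+2\int_\L\chi\,\nabla^2d(\nabla u,\nabla u)\\
=2\int_\L Q(\chi,u)\,Nu-\int_\L\dv(\chi N)\,Q(u,u).
\end{multline}
\end{lemma}

\begin{proof}
By \eqref{wp}, every term is continuous in $g\in H^1(\d\L)$. So we may assume that $g\in C_c^\infty((0,\infty)\times\d\Omega)$, in which case $u$ is smooth on $\overline\L$. Then $E'(t)=2\int_\Omega\dv(\d_tu\,\nabla u)$, which gives \eqref{energy}.

For $v\in C_c^\infty(\overline\L)$, Green's formula reads $\int_\L Q(u,v)=\int_{\d\L}v\,\d_nu$. The choice $v=\phi u$ gives \eqref{lagr}. Next take $v=2\chi Nu$. Since $Nu=\langle\nabla d,\nabla u\rangle$, we have $2Q(u,Nu)=N\big(Q(u,u)\big)-2\nabla^2d(\nabla u,\nabla u)$, and therefore
\[
2\int_{\d\L}\chi|\d_nu|^2
=2\int_\L Q(\chi,u)\,Nu+\int_\L\chi N\big(Q(u,u)\big)-2\int_\L\chi\,\nabla^2d(\nabla u,\nabla u).
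\]
The middle integral on the right equals $-\int_\L\dv(\chi N)\,Q(u,u)-\int_{\d\L}\chi\,Q(u,u)$. On $\d\L$ we have $Q(u,u)=|\d_tg|^2-|\nabla'g|^2-|\d_nu|^2$, and \eqref{rellich} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

Throughout this section, A1 and A2 hold and $T>T_0$.

\subsection{Compactness and unique continuation}
The theorem follows from the next two statements.

\begin{proposition}\label{compact}
Let $g_k$ be sources, with solutions $u_k$, such that
\begin{equation}\label{seq}
g_k\rightharpoonup0\ \text{ in }H^1(\d\L),\qquad \d_nu_k\to0\ \text{ in }L^2(\Gamma'_{M+T}).
\end{equation}
If the $g_k$ satisfy a fixed condition from A3, then $g_k\to0$ in $H^1(\d\L)$.
\end{proposition}

\begin{lemma}\label{uc}
If $g$ is a source and $\d_nu=0$ on $\Gamma'_{M+T}$, then $g=0$.
\end{lemma}

Indeed, suppose that \eqref{obs} fails. The conditions in A3 are homogeneous in $g$, so there are sources $g_k$ satisfying the chosen one, with $\|g_k\|_{H^1(\d\L)}=1$ and $\d_nu_k\to0$ in $L^2(\Gamma'_{M+T})$. A subsequence converges weakly to a source $g$. By \eqref{wp}, the corresponding solution has $\d_nu=0$ on $\Gamma'_{M+T}$, so $g=0$ by Lemma \ref{uc}. Proposition \ref{compact} then contradicts $\|g_k\|_{H^1(\d\L)}=1$.

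\begin{proof}[Proof of Lemma \ref{uc}]
By A2, a ray issued from any $x\in\overline O$ reaches $O'$ before time $T_0$. Hence $\dist(x,O')<T_0$. Since $u=0$ for $t\le0$, both $u$ and $\d_nu$ vanish on $(-T,M+T)\times O'$. For $0\le t\le M$ we have $\min(t+T,\,M+T-t)>T_0$. So Theorem \ref{tataru} gives $u=0$ near $\GM$, and $g=0$.
\end{proof}

We turn to Proposition \ref{compact}, and assume \eqref{seq} from now on. By \eqref{wp}, the following tend weakly to zero: $u_k$ in $H^1_{\rm loc}(\overline\L)$, its Cauchy data at each time in $H^1(\Omega)\times L^2(\Omega)$, and $\d_nu_k$ in $L^2_{\rm loc}(\d\L)$. By compact embedding,
\begin{equation}\label{low}
u_k\to0\ \text{ in }L^2_{\rm loc}(\overline\L),\qquad \|g_k\|\to0 .
\end{equation}

\subsection{Convergence away from the source}

\begin{lemma}\label{away}
Let $U=\overline\L\setminus\GM$. Under \eqref{seq}, $u_k\to0$ in $H^1_{\rm loc}(U)$.
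\end{lemma}

\begin{proof}
The $u_k$ vanish on $U\cap\d\L$. Let $S\subset\Sigma|_U$ be the support of the defect measure over $U$ of an arbitrary subsequence that has one. We must show that $S$ is empty.

We first localize Theorem \ref{prop}. Given $(s,y)\in U$, choose $\psi\in C^\infty(\overline\Omega)$ equal to $1$ near $y$, and vanishing near $\overline O$ if $y\notin\overline O$. Then $\psi u_k(s)\in H^1_0(\Omega)$ for all $k$. By finite speed of propagation, $u_k$ coincides, in a fixed neighborhood of $(s,y)$, with the solution of the homogeneous Dirichlet problem whose Cauchy data at time $s$ are $\psi(u_k(s),\d_tu_k(s))$. Theorem \ref{prop}, applied to these solutions, shows that:
\begin{enumerate}
\item[(i)] every point of $S$ is interior to an arc of a ray contained in $S$;
\item[(ii)] $S$ contains no strictly gliding point over $\Gamma'_{M+T}$.
\end{enumerate}

Suppose that $S\ne\emptyset$. Take a maximal arc $\gamma:(t_0,t_1)\to S$, and extend it to a ray defined on $\R$. At a finite endpoint $t_j$, the point $\gamma(t_j)$ lies over $\GM$. Otherwise it would belong to $S$, which is closed in $\Sigma|_U$, and (i) would prolong the arc.

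Since $u_k=0$ for $t<0$, the endpoint $t_0$ is finite. Thus $\gamma(t_0)$ lies over $\overline O$ and $0\le t_0\le M$. By A2 there is $t_*\in(t_0,t_0+T_0)$ such that $\gamma(t_*)$ is strictly gliding over $O'$, and $\gamma$ does not return over $\overline O$ during $(t_0,t_*]$. Hence $t_*<t_1$, so $\gamma(t_*)\in S$. As $0<t_*<M+T$, this contradicts (ii).
\end{proof}

\subsection{End of the proof}
Choose $\chi\in C_c^\infty(\overline\L)$ with $0\le\chi\le1$, equal to $1$ near $\GM$, and supported in $\R\times W$, where $W$ is as in \eqref{convex}. In case A3.c, we also require $\supp\chi\cap\d\L\subset\mathcal U$.

Apply \eqref{rellich} to $u_k$. The first term on its right side tends to $0$ by Lemma \ref{away}, because the derivatives of $\chi$ are supported in a compact subset of $U$. The second tends to $0$ by \eqref{lagr} with $\phi=\dv(\chi N)$, together with \eqref{low} and \eqref{wp}. Since $\chi=1$ on $\supp g_k$, we obtain
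\begin{equation}\label{key}
\|\d_tg_k\|^2-\|\nabla'g_k\|^2+\int_{\d\L}\chi|\d_nu_k|^2+2\int_\L\chi\,\nabla^2d(\nabla u_k,\nabla u_k)\longrightarrow0 .
\end{equation}
In view of \eqref{low}, it remains to show that $\|\d_tg_k\|\to0$ and $\|\nabla'g_k\|\to0$.

\smallskip
\noindent\emph{Cases A3.a, A3.b and A3.d.} By Lemma \ref{cone} we may assume A3.d. Both integrals in \eqref{key} are nonnegative, by \eqref{convex}. Therefore
\[
\|\d_tg_k\|^2\le\|\nabla'g_k\|^2+o(1)\le\kappa\|\d_tg_k\|^2+o(1).
\]
Since $\kappa<1$, this gives $\|\d_tg_k\|\to0$, and then A3.d gives $\|\nabla'g_k\|\to0$.

\smallskip
\noindent\emph{Case A3.c.} The functions $\d_nu_k+\epsilon\,\d_tg_k$ are bounded in $H^\alpha(\mathcal U)$ and tend weakly to $0$. By compact embedding,
\begin{equation}\label{robin}
\d_nu_k+\epsilon\,\d_tg_k\to0\quad\text{in }L^2_{\rm loc}(\mathcal U).
\end{equation}
Let $E_k$ be the energy of $u_k$. By \eqref{energy} and \eqref{robin}, it is constant for $t\ge M$, with value $2\epsilon\|\d_tg_k\|^2+o(1)$. But $\int_{M+1}^{M+2}E_k\,dt\to0$ by Lemma \ref{away}. Hence $\|\d_tg_k\|\to0$.

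Now \eqref{robin} gives $\d_nu_k\to0$ in $L^2_{\rm loc}(\mathcal U)$, and \eqref{energy} gives $\sup_tE_k(t)\to0$. So both integrals in \eqref{key} tend to $0$, which leaves $\|\nabla'g_k\|\to0$.

\smallskip
This proves Proposition \ref{compact}, and with it Theorem \ref{main}. \qed

\begin{rema}[On the uniqueness step]\label{rem-uc}
Assumption A3 gives no help with uniqueness. Indeed, if $B$ is elliptic and properly supported, every smooth source $g\neq0$ satisfies A3.a for the elliptic operator $B-\|g\|^{-2}(\cdot,g)Bg$. So the theorem, as stated in \cite{DZ}, already contains Lemma \ref{uc} for all smooth sources.

The uniqueness argument of \cite[Lemma 5.2]{DZ} applies an estimate proved under A3 to differences of time translates of a source. It thus needs the admissible sources to form a vector space invariant under time translations, which A3 does not guarantee. This is why we use Theorem \ref{tataru}.

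When the invariance holds, a short variant of that argument makes Theorem \ref{tataru} unnecessary. Suppose, for instance, that the operator in A3.a or A3.b commutes with time translations. The weak limit $g$ to which we applied Lemma \ref{uc} is then admissible. Assume $g\ne0$ and let $\delta=(T-T_0)/2$. The translates $g(\cdot-s,\cdot)$, $0<s<\delta$, are linearly independent, because their supports begin at different times. Their span consists of admissible sources supported in $\overline\Gamma_{M+\delta}$, with $\d_nu=0$ on $\Gamma'_{M+T}$. An $H^1$-orthonormal sequence in this span contradicts Proposition \ref{compact}, applied with $M+\delta$ and $T-\delta$.
\end{rema}

\begin{rema}[On concavity]
Theorem \ref{main} remains true without A1, and with A2 assumed only for rays issued from $\overline O$. If $\nabla^2d(v,v)<0$ for some $v$ tangent to $O$, a gliding ray stays over $O$ for a positive time, which A2 forbids. Thus $\nabla^2d\ge0$ on $\overline O$. Given $\eta>0$, we can therefore support $\chi$ where $\nabla^2d\ge-\eta$ and $-1\le t\le M+1$. The last term of \eqref{key} is then at least $-C\eta$, with $C$ independent of $\eta$ and $k$. Under A3.d this gives $(1-\kappa)\limsup_k\|\d_tg_k\|^2\le C\eta$, and we let $\eta\to0$. The sign of $\nabla^2d$ was used nowhere else.
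\end{rema}

\begin{thebibliography}{99}

\bibitem{BLR} C.~Bardos, G.~Lebeau and J.~Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. 30 (1992), 1024--1065.

\bibitem{BDEM} L.~Baudouin, J.~Dard\'e, S.~Ervedoza and A.~Mercado, \emph{A unified strategy for observability of waves in an annulus with various boundary conditions}, hal-03401646.

\bibitem{Burq} N.~Burq, \emph{Contr\^olabilit\'e exacte des ondes dans des ouverts peu r\'eguliers}, Asymptotic Anal. 14 (1997), 157--191.

\bibitem{BDLR} N.~Burq, B.~Dehman and J.~Le Rousseau, \emph{Measure and continuous vector field at a boundary II: geodesics and support propagation}, arXiv:2407.02259.

\bibitem{BG} N.~Burq and P.~G\'erard, \emph{Condition n\'ecessaire et suffisante pour la contr\^olabilit\'e exacte des ondes}, C. R. Acad. Sci. Paris S\'er. I Math. 325 (1997), 749--752.

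\bibitem{BL} N.~Burq and G.~Lebeau, \emph{Mesures de d\'efaut de compacit\'e, application au syst\`eme de Lam\'e}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 817--870.

\bibitem{DEZ} B.~Dehman, S.~Ervedoza and E.~Zuazua, \emph{Regional and partial observability and control of waves}, C. R. Math. 363 (2025), 1467--1497.

\bibitem{DZ} B.~Dehman and E.~Zuazua, \emph{Boundary sidewise observability of the wave equation}, J. Eur. Math. Soc.; arXiv:2310.19456. Numbers of statements refer to the arXiv version.

\bibitem{H} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{KKL} A.~Katchalov, Y.~Kurylev and M.~Lassas, \emph{Inverse Boundary Spectral Problems}, Chapman \& Hall/CRC, 2001.

\bibitem{LLT} I.~Lasiecka, J.-L.~Lions and R.~Triggiani, \emph{Non homogeneous boundary value problems for second order hyperbolic operators}, J. Math. Pures Appl. 65 (1986), 149--192.

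\bibitem{Lebeau} G.~Lebeau, \emph{\'Equation des ondes amorties}, in: Algebraic and Geometric Methods in Mathematical Physics, Kluwer, 1996, 73--109.

\bibitem{Lions} J.-L.~Lions, \emph{Contr\^olabilit\'e exacte, perturbations et stabilisation de syst\`emes distribu\'es}, Tome 1, Masson, 1988.

\bibitem{MS} R.~B.~Melrose and J.~Sj\"ostrand, \emph{Singularities of boundary value problems I, II}, Comm. Pure Appl. Math. 31 (1978), 593--617, and 35 (1982), 129--168.

\bibitem{SZ} Y.~Sara\c{c} and E.~Zuazua, \emph{Sidewise control of 1-d waves}, arXiv:2101.00473.

\bibitem{T} D.~Tataru, \emph{Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. Partial Differential Equations 20 (1995), 855--884.

\bibitem{Z} E.~Zuazua, \emph{Fourier series and sidewise profile control of 1-d waves}, arXiv:2308.04906.

\end{thebibliography}

\end{document}
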